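\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of the Hoeffding and Bernstein Inequalities\\ for Sums of Markov Dependent Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

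\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Hoeffding and Bernstein inequalities of Neeman, Shi and Ward for time-dependent matrix-valued functions of a nonreversible Markov chain on a general state space. We recover their bounds on the moment generating function exactly, and their tail bounds with better constants. No Golden--Thompson inequality is used: the tail bounds come from Hadamard's three-lines theorem, applied to a single scalar function. The Markov dependence is handled by completing a square, which reduces both theorems to elementary estimates on the function $(1-\lambda)(e^x-1)/(1-\lambda e^x)$.
\end{abstract}

\section{Introduction}

The inequalities of Hoeffding and Bernstein bound the deviations of a sum of independent bounded random variables, the first through the ranges of the summands and the second through their variances. Both remain true along a Markov chain with a spectral gap \cite{gillman,lezaud,leon,miasojedow,fan,jiang}. Both also remain true for independent Hermitian matrices, at the price of a dimensional factor \cite{aw,tropp}.

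Neeman, Shi and Ward \cite{nsw} proved the two inequalities for summands that are at once Markov dependent and matrix-valued. Their proof has two substantial parts. One bounds the expected squared Frobenius norm of a product of matrix exponentials. It uses a tensor lift, a limit theorem resting on the theory of cone-preserving operators, and then a coupling for Hoeffding and a recursion for Bernstein. The other part passes from the product to the sum, by the multi-matrix Golden--Thompson inequality of Garg et al.\ \cite{garg}.

We replace each part by a short argument. Together these give one estimate, Proposition \ref{prop:master}, which contains both theorems. Let $1-\lambda$ be the absolute spectral gap and put
\begin{equation}\label{eq:phi}
\varphi(y)=y-1+\frac{\lambda(y-1)^2}{1-\lambda y}=\frac{(1-\lambda)(y-1)}{1-\lambda y}\qquad (y\ge 0,\ \lambda y<1).
\end{equation}
The estimate says that along the stationary chain $s_1,\dots,s_n$, for $\epsilon_j\ge0$,
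\[
\E_\mu\,\varphi(e^{X_j})\preceq \epsilon_jI\ \text{ for all } j
\quad\Longrightarrow\quad
\E\tr\exp\Big(\sum_{j=1}^nX_j(s_j)\Big)\le d\prod_{j=1}^n(1+\epsilon_j),
\]
and that the same bound holds for the product of exponentials. When $\lambda=0$ we have $\varphi(e^x)=e^x-1$, and this is the Ahlswede--Winter bound. Apart from basic linear algebra, the only results we quote are the scalar three-lines theorem and the scalar Hoeffding lemma.

\subsection{Related work}

The first matrix Chernoff bound for expander walks is due to Garg et al.\ \cite{garg}, and Qiu et al.\ \cite{qiu} extended it to other finite chains. After \cite{nsw}, Song \cite{song} combined the product estimate of that paper with the trace inequality of Sutter, Berta and Tomamichel \cite{sbt}. He obtained the prefactor $d$ and the sharp exponent in the Hoeffding case, and improved the constants in the Bernstein case. The Hoeffding tail bound stated below is therefore his, and we claim no priority for the Bernstein constants. Our contribution is the proof.

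The closest work, and the simplest earlier proof we know, is Kachaiev's note \cite{kachaiev} on the Hoeffding case. He factors the transition operator through the square root of the Le\'on--Perron operator, bounds each step by a Schur complement and scalar convexity, and finishes with a two-point computation from Fan, Jiang and Sun \cite{fan}. This removes the limit theorem and the coupling of \cite{nsw}, and it treats complex matrices directly. We use the same ingredients in Lemmas \ref{lem:start}, \ref{lem:step} and \ref{lem:hoeffding}. Our proof is simpler in three further respects.
\begin{enumerate}
\item \emph{No multivariate trace inequality.} All of \cite{garg,qiu,nsw,song,kachaiev} rely on one. Its proof combines Schatten norm interpolation, Poisson kernel estimates and the Lie--Trotter formula. Lemma \ref{lem:lines} does the same job in one paragraph.
\item \emph{No tensor lift.} The Cauchy--Schwarz inequality separates left multiplication from right multiplication. The matrices $F\otimes I+I\otimes F$ never appear, and no hypothesis has to be transferred to them.
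\item \emph{One lemma for both theorems.} Our one-step bound is additive, so the Bernstein exponent of \cite{nsw} can be read off from \eqref{eq:phi}. In the Hoeffding case, the positivity condition that \cite{kachaiev} checks in a separate proposition follows from the two-point inequality itself.
\end{enumerate}

The inequality in Lemma \ref{lem:lines} also follows from \cite[Corollary 3.3]{sbt} and Jensen's inequality. The idea of interpolating a product of exponentials that is unitary on the imaginary axis comes from \cite{sbt,dw}; see \cite{wilde} for a three-lines version in Schatten norms. Differentiating an interpolation inequality at an endpoint goes back at least to Hirschman \cite{hirschman}. What shortens the argument here is to put the expectation inside the analytic function and to choose that function with zero derivative at the origin.

\section{Main Results}\label{sec:results}

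We work under the hypotheses of \cite{nsw}, except that the matrices may be complex.

\begin{assumption}\label{ass:chain}
$P$ is a Markov kernel on a measurable space $\cX$ with stationary distribution $\mu$. For some $\lambda\in[0,1)$ we have $\|Ph\|_{L^2(\mu)}\le\lambda\|h\|_{L^2(\mu)}$ whenever $\E_\mu h=0$. The chain $s_1,\dots,s_n$ has kernel $P$, and $s_1\sim\mu$.
\end{assumption}

\begin{assumption}\label{ass:F}
$F_1,\dots,F_n$ are measurable maps from $\cX$ to the Hermitian $d\times d$ matrices, with $\E_\mu F_j=0$.
\end{assumption}

\begin{assumption}\label{ass:hoeffding}
$a_jI\preceq F_j(x)\preceq b_jI$ for all $j$ and $x$.
\end{assumption}

\begin{assumption}\label{ass:bernstein}
$\|F_j(x)\|\le\cM$ and $\|\E_\mu F_j^2\|\le\cV_j$ for all $j$ and $x$.
\end{assumption}

Centering forces $a_j\le0\le b_j$. We take $a_j<0<b_j$ and $\cM,\cV_j>0$; the boundary cases follow by enlarging these constants and passing to the limit. Write
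\[
\alpha=\frac{1+\lambda}{1-\lambda},\qquad S=\sum_{j=1}^nF_j(s_j),\qquad
\Phi(\theta)=\E\Big\|\prod_{j=1}^n\exp\Big(\frac\theta2F_j(s_j)\Big)\Big\|_F^2 .
\]

\begin{theorem}[Markov Matrix Hoeffding]\label{thm:hoeffding}
Suppose Assumptions \ref{ass:chain}, \ref{ass:F} and \ref{ass:hoeffding} hold, and let $L^2=\sum_j(b_j-a_j)^2$. For all $\theta>0$,
\[
\max\big\{\Phi(\theta),\ \E\tr e^{\theta S}\big\}\le d\exp\Big(\frac{\alpha\theta^2L^2}{8}\Big),
\]
and for all $t>0$,
\[
\Pr\big(\lmax(S)\ge t\big)\le d\exp\Big(-\frac{2t^2}{\alpha L^2}\Big).
\]
\end{theorem}

This implies \cite[Theorem 2.5]{nsw}. The bound on $\Phi$ is the same. The tail bound there has the larger prefactor $d^{2-\pi/4}$, and the smaller constant $\pi^2/8$ in place of $2$.

\begin{theorem}[Markov Matrix Bernstein]\label{thm:bernstein}
Suppose Assumptions \ref{ass:chain}, \ref{ass:F} and \ref{ass:bernstein} hold, and let $\sigma^2=\sum_j\cV_j$. For all $\theta>0$ with $\lambda e^{\cM\theta}<1$,
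\[
\max\big\{\Phi(\theta),\ \E\tr e^{\theta S}\big\}\le
d\exp\bigg(\frac{\sigma^2}{\cM^2}\Big(e^{\cM\theta}-\cM\theta-1+\frac{\lambda(e^{\cM\theta}-1)^2}{1-\lambda e^{\cM\theta}}\Big)\bigg),
\]
and for all $t>0$,
\[
\Pr\big(\lmax(S)\ge t\big)\le d\exp\Big(-\frac{t^2}{\alpha(2\sigma^2+\cM t)}\Big).
\]
\end{theorem}

This implies \cite[Theorem 2.6]{nsw}. The bound on $\Phi$ is again the same, on the range $\theta<\log(1/\lambda)/\cM$ used in their proof. (The endpoint $\log(1-\lambda)/\cM$ in their statement is a misprint, since it leaves no positive $\theta$.) Their tail bound has prefactor $d^{2-\pi/4}$ and denominator $(32/\pi^2)(\alpha\sigma^2+\beta\cM t)$, where $\beta=4/(3\pi)$ if $\lambda=0$ and $\beta=8/(\pi(1-\lambda))$ otherwise. That denominator exceeds ours, because $32/\pi^2>3$ and $\beta>\alpha/3$ in both cases.

The extension to complex matrices in \cite{nsw} is already included, with no extra factor. The extension to other initial distributions is immediate.

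\begin{corollary}[Nonstationary chains]
If instead $s_1\sim\nu\ll\mu$, both theorems hold with their right-hand sides multiplied by $\operatorname{ess\,sup}d\nu/d\mu$.
\end{corollary}

\begin{proof}
The law of the path has density $(d\nu/d\mu)(s_1)$ with respect to the stationary law, and each left-hand side is built from expectations of nonnegative functions of the path.
\end{proof}

\subsection{Roadmap}

Section \ref{sec:start} bounds the expected squared norm of a product of exponentials by a product of $n$ operator norms. Section \ref{sec:operator} bounds each of these norms in terms of $\varphi$. The result is uniform over exponents on the line $\Re z=1/2$, and in Section \ref{sec:final} the three-lines theorem uses this uniformity to pass from the product to the sum. Each theorem then follows from one scalar inequality.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and classical facts}

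We write $\|\cdot\|$ for operator norms, $\|\cdot\|_F$ for the Frobenius norm and $\preceq$ for the semidefinite order. Products run from left to right in increasing order of the index. If $f\le g$ on the spectrum of a Hermitian matrix $H$, then $f(H)\preceq g(H)$. We quote two scalar results.

\medskip\noindent
\textbf{Three-lines theorem} \cite[Theorem 12.8]{rudin}. Let $f$ be bounded and continuous on the strip $0\le\Re z\le1/2$ and holomorphic inside it. If $|f|\le m_0$ on $\Re z=0$ and $|f|\le m_1$ on $\Re z=1/2$, then $|f(x)|\le m_0^{1-2x}m_1^{2x}$ for $0<x<1/2$.

\medskip\noindent
\textbf{Hoeffding's lemma} \cite{hoeffding}. A random variable $\xi\in[a,b]$ satisfies $\E e^\xi\le\exp(\E\xi+(b-a)^2/8)$.

\subsection{Markov chains}

Let $\cH=L^2(\mu;\C^{d\times d})$, with inner product $\ip{Y}{Z}=\E_\mu\tr(Y^*Z)$ and norm $\|\cdot\|_\mu$. Products and adjoints of matrix-valued functions are taken pointwise. The constant function $\bI(x)=I$ has $\|\bI\|_\mu^2=d$.

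Every $Y\in\cH$ is an orthogonal sum $u+v$, where $u=\E_\mu Y$ is constant and $v$ has mean zero. The kernel acts on $\cH$ by $(PY)(x)=\int Y(y)P(x,dy)$. It fixes $u$, and $Pv$ has mean zero by stationarity. Applying Assumption \ref{ass:chain} to the real and imaginary part of each entry gives $\|Pv\|_\mu\le\lambda\|v\|_\mu$. Define
\[
R(u+v)=u+\sqrt\lambda\,v,\qquad K(u+v)=u+\lambda^{-1}Pv,
\]
where the last term is read as $0$ if $\lambda=0$. Then $R$ is self-adjoint, $R(Y^*)=(RY)^*$, and
\begin{equation}\label{eq:factor}
P=RKR,\qquad \|K\|\le1,\qquad R\bI=\bI .
\end{equation}
This is the factorization of \cite{kachaiev}; $R^2$ is the Le\'on--Perron operator \cite{leon}.

\section{Starting point}\label{sec:start}

Let $X_1,\dots,X_n$ be bounded measurable maps from $\cX$ to the Hermitian $d\times d$ matrices. For $z\in\C$ put
\[
G(z)=\prod_{j=1}^ne^{zX_j(s_j)},
\]
and let $E_j$ be the operator $Y\mapsto e^{zX_j}Ye^{\bar zX_j}$ on $\cH$.

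\begin{lemma}\label{lem:start}
$\E\|G(z)\|_F^2\le d\prod_{j=1}^n\|RE_jR\|$.
\end{lemma}

\begin{proof}
Let $G_j=\prod_{i\ge j}e^{zX_i(s_i)}$ and $Y_j(x)=\E[G_jG_j^*\mid s_j=x]$. Then $Y_n=E_n\bI$, and the Markov property gives $Y_j=E_jPY_{j+1}$. By \eqref{eq:factor},
\[
\E\|G(z)\|_F^2=\ip{\bI}{E_1PE_2\cdots PE_n\bI}=\ip{\bI}{(RE_1R)K(RE_2R)\cdots K(RE_nR)\bI}.
\]
Now use $\|K\|\le1$ and $\|\bI\|_\mu^2=d$.
\end{proof}

\section{Bounding the operator norm}\label{sec:operator}

The next lemma is the source of the function $\varphi$ in \eqref{eq:phi}.

\begin{lemma}\label{lem:step}
Let $\Re z=1/2$. Suppose that $X_j\preceq c_jI$ with $\lambda e^{c_j}<1$, and that $\E_\mu\varphi(e^{X_j})\preceq\epsilon_jI$ with $\epsilon_j\ge0$. Then $\|RE_jR\|\le1+\epsilon_j$.
\end{lemma}

\begin{proof}
Drop the index $j$, and put $A=e^{zX}$ and $W=e^X$. Then $A^*A=AA^*=W$, whatever the imaginary part of $z$. Let $B$ be either $A$ or $A^*$, and split $Y=u+v$ as in Section \ref{sec:prelim}. Since $\ip{v}{u}=0$,
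\[
\|B(RY)\|_\mu^2-\|Y\|_\mu^2=\ip{u}{(W-I)u}+2\Re\ip{v}{h}-\ip{v}{Tv},
\]
where $h=\sqrt\lambda\,(W-I)u$ and $T=I-\lambda W\succeq(1-\lambda e^c)I$. Expanding $\|T^{1/2}v-T^{-1/2}h\|_\mu^2\ge0$ shows that the last two terms together are at most $\ip{h}{T^{-1}h}$. By \eqref{eq:phi}, the right-hand side is therefore at most
\[
\ip{u}{\varphi(W)u}=\tr\big(u^*\,\E_\mu[\varphi(W)]\,u\big)\le\epsilon\|u\|_\mu^2\le\epsilon\|Y\|_\mu^2 .
\]
Hence $\|B(RY)\|_\mu^2\le(1+\epsilon)\|Y\|_\mu^2$. For $Y,Z\in\cH$, Cauchy--Schwarz now gives
\[
|\ip{Y}{RERZ}|=|\ip{A^*(RY)}{(RZ)A^*}|\le\|A^*(RY)\|_\mu\,\|A\,R(Z^*)\|_\mu\le(1+\epsilon)\|Y\|_\mu\|Z\|_\mu .\qedhere
\]
\end{proof}

\section{Final bounds}\label{sec:final}

\subsection{From the product to the sum}

Put $H=\sum_jX_j(s_j)$. The following lemma takes the place of the multi-matrix Golden--Thompson inequality. It holds for any joint law of the bounded matrices $X_j(s_j)$.

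\begin{lemma}\label{lem:lines}
$\E\tr e^H\le\sup_{\Re z=1/2}\E\|G(z)\|_F^2$.
\end{lemma}

\begin{proof}
Call the left-hand side $\tau$ and the right-hand side $N$. The function
\[
f(z)=\E\tr\big[e^{(1-z)H}G(z)\big]
\]
is entire and bounded on vertical strips, because the $X_j$ are bounded and Hermitian. Since $G(0)=I$ and $G'(0)=H$, we have $f(0)=\tau$ and $f'(0)=0$.

If $\Re z=0$, then $U=e^{-zH}G(z)$ is unitary. So $|\tr(e^HU)|\le\tr e^H$, and $|f(z)|\le\tau$. If $\Re z=1/2$, then $\|e^{(1-z)H}\|_F^2=\tr e^H$, and Cauchy--Schwarz gives $|f(z)|\le\sqrt{\tau N}$. By the three-lines theorem,
\[
|f(x)|\le\tau\,(N/\tau)^x\qquad(0<x<1/2).
\]
As $x\downarrow0$, the left-hand side is $\tau+O(x^2)$ and the right-hand side is $\tau+\tau x\log(N/\tau)+O(x^2)$. Hence $N\ge\tau$.
\end{proof}

\begin{proposition}\label{prop:master}
Suppose that for each $j$ we have $X_j\preceq c_jI$ with $\lambda e^{c_j}<1$, and $\E_\mu\varphi(e^{X_j})\preceq\epsilon_jI$ with $\epsilon_j\ge0$. Then
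\[
\max\big\{\E\|G(1/2)\|_F^2,\ \E\tr e^H\big\}\le d\prod_{j=1}^n(1+\epsilon_j).
\]
\end{proposition}

\begin{proof}
Lemmas \ref{lem:start} and \ref{lem:step} give this bound for $\E\|G(z)\|_F^2$ on the whole line $\Re z=1/2$. Apply Lemma \ref{lem:lines}.
\end{proof}

Tail bounds will follow from Markov's inequality in the form
\begin{equation}\label{eq:markov}
\Pr\big(\lmax(S)\ge t\big)\le e^{-\theta t}\,\E\tr e^{\theta S}\qquad(\theta>0).
\end{equation}

\subsection{Hoeffding}

The first display in the next proof is the two-point computation of \cite{fan}.

\begin{lemma}\label{lem:hoeffding}
Let $a<0<b$ and $k=\alpha(b-a)^2/8$. Then $\lambda e^{b-k}<1$, and there is $\gamma\in\R$ such that $\varphi(e^{x-k})\le\gamma x$ for all $x\in[a,b]$.
\end{lemma}

\begin{proof}
Put $p=e^{a-k}<1$ and $q=e^{b-k}$. Let $\xi$ take the values $a$ and $b$ with probabilities proportional to $b-\lambda a$ and $\lambda b-a$. Its mean is $\lambda(a+b)/(1+\lambda)$. Hoeffding's lemma and the weighted AM--GM inequality give
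\[
\frac{(b-\lambda a)p+(\lambda b-a)q}{(1+\lambda)(b-a)}=\E e^{\xi-k}
\le\exp\Big(\frac{\lambda(a+b)}{1+\lambda}+\frac k\alpha-k\Big)
=(pq)^{\frac\lambda{1+\lambda}}\le\frac{1+\lambda pq}{1+\lambda}.
\]
After clearing denominators, this reads
\[
b\,(p-1)(1-\lambda q)-a\,(q-1)(1-\lambda p)\le0 .
\]
If $\lambda q\ge1$, the first term would be nonnegative and the second, with its sign, positive. So $\lambda q<1$. Multiplying by $(1-\lambda)/\big((1-\lambda p)(1-\lambda q)\big)$ gives $b\varphi(p)-a\varphi(q)\le0$.

Since $\varphi'(y)=(1-\lambda)^2/(1-\lambda y)^2$, the function $\varphi$ is increasing and convex. So $x\mapsto\varphi(e^{x-k})$ is convex on $[a,b]$ and lies below its chord. At $x=0$ the chord equals $(b\varphi(p)-a\varphi(q))/(b-a)\le0$. Take $\gamma$ to be its slope.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hoeffding}]
Let $k_j=\alpha\theta^2(b_j-a_j)^2/8$ and $X_j=\theta F_j-k_jI$. Lemma \ref{lem:hoeffding}, applied to $[\theta a_j,\theta b_j]$, gives $\lambda e^{\theta b_j-k_j}<1$ and
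\[
\E_\mu\varphi(e^{X_j})\preceq\gamma_j\theta\,\E_\mu F_j=0 .
\]
By Proposition \ref{prop:master} with $\epsilon_j=0$, both $e^{-\sum_jk_j}\Phi(\theta)$ and $e^{-\sum_jk_j}\E\tr e^{\theta S}$ are at most $d$. This is the first statement. For the second, take $\theta=4t/(\alpha L^2)$ in \eqref{eq:markov}.
\end{proof}

\subsection{Bernstein}

\begin{proof}[Proof of Theorem \ref{thm:bernstein}]
Put $m=\cM\theta$ and
\[
g(m)=\varphi(e^m)-m=e^m-m-1+\frac{\lambda(e^m-1)^2}{1-\lambda e^m}\ge0 .
\]
For $|x|\le m$, comparing power series term by term gives
\[
e^x-1-x\le\frac{x^2}{m^2}(e^m-1-m),\qquad |e^x-1|\le\frac{|x|}{m}(e^m-1).
\]
Also $1-\lambda e^x\ge1-\lambda e^m>0$. So \eqref{eq:phi} yields $\varphi(e^x)\le x+x^2g(m)/m^2$, and therefore
\[
\E_\mu\varphi(e^{\theta F_j})\preceq\theta\,\E_\mu F_j+\frac{g(m)}{\cM^2}\,\E_\mu F_j^2\preceq\frac{\cV_j\,g(m)}{\cM^2}\,I .
\]
Proposition \ref{prop:master} with $X_j=\theta F_j$, together with $1+\epsilon\le e^\epsilon$, proves the first statement.

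For the second, take $\theta=2t/(\alpha(2\sigma^2+\cM t))$, so that $0<m<2/\alpha$. Since $\coth y\ge1/y$ for $y>0$,
\[
\frac{1-\lambda e^m}{(1-\lambda)(e^m-1)}=\frac12\coth\frac m2-\frac\alpha2\ge\frac1m-\frac\alpha2>0 .
\]
Thus $\lambda e^m<1$, and the first statement applies. The left-hand side is $1/\varphi(e^m)$, so $g(m)\le\alpha m^2/(2-\alpha m)$. By \eqref{eq:markov} and the choice of $\theta$,
\[
\Pr\big(\lmax(S)\ge t\big)\le d\exp\Big(-\theta t+\frac{\alpha\sigma^2\theta^2}{2-\alpha\cM\theta}\Big)=d\,e^{-\theta t/2}.\qedhere
\]
\end{proof}

\section{Discussion}

The three difficulties of the problem are dealt with in separate places. Nonreversibility is absorbed by the contraction $K$ in \eqref{eq:factor}, and dependence by the square completed in Lemma \ref{lem:step}. Noncommutativity costs the last line of that lemma, together with Lemma \ref{lem:lines}. No eigenfunction is ever needed, so a general state space is no harder than a finite one. The proof is also unchanged if the kernel varies with time, provided that each kernel satisfies Assumption \ref{ass:chain} with the same $\mu$ and $\lambda$.

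Neeman, Shi and Ward ask whether $\sum_j\|\E_\mu F_j^2\|$ can be replaced by $\|\sum_j\E_\mu F_j^2\|$, as it can for independent summands \cite{tropp}. Our argument takes an operator norm at every step and does not answer that question.

\begin{thebibliography}{99}

\bibitem{aw} R. Ahlswede and A. Winter. Strong converse for identification via quantum channels. \emph{IEEE Trans. Inform. Theory} 48 (2002), 569--579.

\bibitem{dw} F. Dupuis and M. M. Wilde. Swiveled R\'enyi entropies. \emph{Quantum Inf. Process.} 15 (2016), 1309--1345.

\bibitem{fan} J. Fan, B. Jiang and Q. Sun. Hoeffding's inequality for general Markov chains and its applications to statistical learning. \emph{J. Mach. Learn. Res.} 22(139) (2021), 1--35.

\bibitem{garg} A. Garg, Y. T. Lee, Z. Song and N. Srivastava. A matrix expander Chernoff bound. \emph{STOC} 2018. arXiv:1704.03864.

\bibitem{gillman} D. Gillman. A Chernoff bound for random walks on expander graphs. \emph{SIAM J. Comput.} 27 (1998), 1203--1220.

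\bibitem{hirschman} I. I. Hirschman. A note on entropy. \emph{Amer. J. Math.} 79 (1957), 152--156.

\bibitem{hoeffding} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{jiang} B. Jiang, Q. Sun and J. Fan. Bernstein's inequality for general Markov chains. arXiv:1805.10721, 2018.

\bibitem{kachaiev} O. Kachaiev. A short operator proof of Hoeffding inequalities for Markov chains. arXiv:2609.23098, 2026.

\bibitem{leon} C. A. Le\'on and F. Perron. Optimal Hoeffding bounds for discrete reversible Markov chains. \emph{Ann. Appl. Probab.} 14 (2004), 958--970.

\bibitem{lezaud} P. Lezaud. Chernoff-type bound for finite Markov chains. \emph{Ann. Appl. Probab.} 8 (1998), 849--867.

\bibitem{miasojedow} B. Miasojedow. Hoeffding's inequalities for geometrically ergodic Markov chains on general state space. \emph{Statist. Probab. Lett.} 87 (2014), 115--120.

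\bibitem{nsw} J. Neeman, B. Shi and R. Ward. Concentration inequalities for sums of Markov-dependent random matrices. \emph{Inf. Inference} 13 (2024). First posted on arXiv in March 2023.

\bibitem{qiu} J. Qiu, C. Wang, B. Liao, R. Peng and J. Tang. A matrix Chernoff bound for Markov chains and its application to co-occurrence matrices. \emph{NeurIPS} 2020. arXiv:2008.02464.

\bibitem{rudin} W. Rudin. \emph{Real and Complex Analysis}, third edition. McGraw--Hill, 1987.

\bibitem{song} Z. Song. Matrix Hoeffding and Bernstein bounds with sharp constants for Markov chains. Cryptology ePrint Archive, Paper 2026/1719, 2026.

\bibitem{sbt} D. Sutter, M. Berta and M. Tomamichel. Multivariate trace inequalities. \emph{Comm. Math. Phys.} 352 (2017), 37--58.

\bibitem{tropp} J. A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12 (2012), 389--434.

\bibitem{wilde} M. M. Wilde. Monotonicity of $p$-norms of multiple operators via unitary swivels. arXiv:1610.01262, 2016.

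\end{thebibliography}

\end{document}
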